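\documentclass[10pt, a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Arithmetic subgroups of unipotent and solvable groups]
{The complexity of constructing arithmetic subgroups of unipotent and
solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset\GL_m(\C)$ be a connected algebraic group over $\Q$, given by
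its Lie algebra. For unipotent $G$ we compute generators and a presentation
of $G(\Z)$ in deterministic polynomial time. For solvable $G$ we show that
finding generators of $G(\Z)$, written as power products, is equivalent in
probabilistic polynomial time to three classical problems taken together:
factoring integers, discrete logarithms in finite fields, and unit groups of
number fields. In particular it can be done in quantum polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset \GL_m(\C)$ be an algebraic group defined over $\Q$, and let $L$
be a lattice of rank $m$ in $\Q^m$. The stabilizer
\[ G_L=\{ g\in G(\Q) \mid gL=L \} \]
is an arithmetic subgroup of $G$; for $L=\Z^m$ it is $G(\Z)$. Unit groups of
orders are familiar examples. By the theorem of Borel and Harish-Chandra
(\cite{bhc}) the group $G_L$ has a finite generating set, and Grunewald and
Segal (\cite{gs}) showed that one can be computed. Here we ask how hard this
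computation is.

De Graaf and Pavan (\cite{gp}, Theorem 7.1) gave a practical algorithm for
unipotent $G$. From the Lie algebra of $G$ it produces a T-sequence for $G_L$,
that is, generators $g_1,\ldots,g_d$ for which the subgroups
$\langle g_i,\ldots,g_d\rangle$ form a central series with infinite cyclic
factors. Each step of its recursion can nearly double the dimension of the
module, so its running time is exponential (\cite{gp}, Section 8). Faccin, de
Graaf and Plesken (\cite{fgp}) treated tori, working in a splitting field,
whose degree can be $m!$. Detinko, Flannery and de Graaf (\cite{dfg})
combined the two algorithms to obtain a subgroup of finite index in $G(\Z)$
for solvable $G$; their procedure for passing from a finitely generated group
to its integral points enumerates an orbit of lattices. We know of no earlier
polynomial bound, even for unipotent $G$. (The bounds of \cite{mmnv} concern
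nilpotent groups of bounded class whose generators are already known.)

In this paper we first show that for unipotent $G$ a T-sequence for $G_L$ can
be found in deterministic polynomial time (Theorem \ref{thm:unip}). We count
bit operations, and neither $m$ nor the nilpotency class is fixed. The same
algorithm decides whether two lattices lie in one $G(\Q)$-orbit. We then
determine the complexity of the problem for all connected solvable groups.
Generators of the whole of $G_L$ can be found in probabilistic polynomial
time, given oracles for factoring integers, for discrete logarithms in finite
fields and for unit groups of number fields (Theorem \ref{thm:solv}).
Conversely, each of these three problems reduces to computing $G_L$ (Theorem
\ref{thm:equiv}). It follows that $G_L$ can be computed in quantum polynomial
time (Corollary \ref{cor:quantum}). In the solvable case the generators are
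returned as power products, since their entries may have exponentially many
digits.

The ideas are as follows. For unipotent $G$ we impose integrality on one
matrix entry at a time. As in \cite{gp}, Proposition 2.7, each new condition
is the kernel of a homomorphism to an abelian torsion group; stabilizers in
finite nilpotent matrix groups are found in a similar way (\cite{luks},
\cite{schwingel}). However, we never change the module, and after each step
we bring the generators into a reduced form whose size is bounded in terms of
the input alone. For solvable $G$ we descend along a chain of $m$ orders in
the enveloping algebra of $G$. At each step the unipotent algorithm supplies
the unipotent elements, and lifts elements of a maximal torus. What is left is
a stabilizer problem for an abelian group acting on a finite module. To start
the descent we find the units lying in the torus without constructing a
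splitting field.

Section \ref{sect:filt} contains the structural results for unipotent groups,
and Section \ref{sect:exa} works through an example. The size estimates are
proved in Section \ref{sect:size}, and the unipotent algorithm is the subject
of Section \ref{sect:main}. Section \ref{sect:units} collects algorithms for
units, which are applied to solvable groups in Section \ref{sect:solv}. The
converse reductions and the quantum algorithm are in Section \ref{sect:compl}.

Throughout, the Lie algebra $\g$ of $G$ means its rational form, given by a
basis of rational matrices. Lattices are given by bases. We use freely that
linear algebra over $\Q$ and $\Z$, including Hermite and Smith normal forms,
takes polynomial time (\cite{kb}).

\section{The filtration by entries}\label{sect:filt}

In this section we set up the notation for unipotent groups and describe one
step of the algorithm.

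Let $m\geq 2$, and let $\UT$ be the group of upper unitriangular rational
$m\times m$ matrices. To a position $(i,j)$ with $i<j$ we give the \emph{label}
\[ \lambda(i,j)=m(j-i-1)+i. \]
The labels are distinct and lie between $1$ and $N=(m-1)^2$. For $i<l<j$ we have
\begin{equation}\label{eq:label}
\lambda(i,l)+\lambda(l,j)=\lambda(i,j)-(m-l)<\lambda(i,j).
\end{equation}
We write $c_k(x)$ for the entry of the matrix $x$ with label $k$, and put
$c_k(x)=0$ if $k$ is not a label. Let $I_k$ be the space of strictly upper
triangular rational matrices on which $c_1,\ldots,c_{k-1}$ vanish. Then
$I_k=0$ for $k>N$, and \eqref{eq:label} gives
\begin{equation}\label{eq:ideal}
I_kI_l\subseteq I_{k+l+1}.
\end{equation}
So the groups $F_k=1+I_k$ form a central series of $\UT$, and $\exp$ and $\log$
are inverse bijections between $I_k$ and $F_k$ that preserve $c_k$. Moreover,
\begin{equation}\label{eq:add}
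c_i(zb)=c_i(bz)=c_i(b)+c_i(z)\qquad (z\in F_k,\ b\in\UT,\ i\leq k).
\end{equation}
For $0\leq k\leq N$ set
$Z_k=\{ b\in \UT \mid c_1(b),\ldots,c_k(b)\in\Z\}$.

\begin{lemma}\label{lem:chi}
Each $Z_k$ is a group. For $k\geq 1$ the map $\chi_k: Z_{k-1}\to\Q/\Z$,
$b\mapsto c_k(b)+\Z$, is a homomorphism with kernel $Z_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:label}, $c_k(ab)-c_k(a)-c_k(b)$ is a sum of products
$c_i(a)c_j(b)$ with $i,j<k$. Hence it is an integer for $a,b\in Z_{k-1}$.
As $Z_0=\UT$, both statements follow by induction.
\end{proof}

Now let $G$ be a unipotent group of dimension $d$ with $\g\subseteq I_1$, so
that $G(\Q)=\exp(\g)$. Let $x_1,\ldots,x_d$ be the reduced echelon basis of
$\g$ for the coordinates $c_1,\ldots,c_N$. Thus there are labels
$p_1<\cdots<p_d$, the \emph{pivots}, with $x_i\in I_{p_i}$ and
$c_{p_i}(x_i)=1$. We put
\[ H_k=G(\Q)\cap Z_k,\qquad G_k=G(\Q)\cap F_k=\exp(\g\cap I_k). \]
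Then $H_0=G(\Q)$, $H_N=G(\Z)$ and $G_{k+1}\subseteq H_k$. If $k$ is not a pivot,
then $G_k=G_{k+1}$.

Fix $k$, and let $s$ be the number of pivots that are at most $k$. For $i\leq s$
the set $c_{p_i}(H_k\cap F_{p_i})$ is a subgroup of $\Z$, by \eqref{eq:add}. We
call $g_1,\ldots,g_s$ a \emph{$k$-sequence} if, for each $i$, we have
$g_i\in H_k\cap F_{p_i}$ and $n_i=c_{p_i}(g_i)$ is a positive generator of this
subgroup. The empty sequence is a $0$-sequence.

\begin{lemma}\label{lem:seq}
Let $g_1,\ldots,g_s$ be a $k$-sequence.
\begin{enumerate}
\item Every $h\in H_k$ can be written $h=g_1^{e_1}\cdots g_s^{e_s}z$ with
$e_j\in\Z$ and $z\in G_{k+1}$. If $h\in F_{p_i}$ with $i\leq s$, then we can
take $e_j=0$ for $j<i$, and $c_{p_i}(h)=e_in_i$.
\item If $D$ is a common denominator of the $x_i$, then each $n_i$ divides $m!D$.
\item If $k=N$, then $g_1,\ldots,g_d$ is a T-sequence for $G(\Z)$.
\end{enumerate}
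\end{lemma}

\begin{proof}
If $s=0$ then $G(\Q)=G_{k+1}$. Otherwise $G(\Q)=G_{p_1}$. For
$h\in H_k\cap F_{p_i}$ the number $e_i=c_{p_i}(h)/n_i$ is an integer, and
$g_i^{-e_i}h\in H_k\cap G_{p_i+1}$. The group $G_{p_i+1}$ equals $G_{p_{i+1}}$
if $i<s$, and $G_{k+1}$ if $i=s$. Repeating this gives (1). The matrix
$\exp(m!Dx_i)$ is integral, lies in $G_{p_i}$, and has entry $m!D$ at the label
$p_i$. This gives (2). If $k=N$, then by (1) we have
$\langle g_i,\ldots,g_d\rangle=G(\Z)\cap F_{p_i}$ and
$\langle g_{i+1},\ldots,g_d\rangle=G(\Z)\cap F_{p_i+1}$. So the series is
central, and $c_{p_i}$ identifies its $i$-th factor with $n_i\Z$.
\end{proof}

Given a $k$-sequence, an element $b\in Z_k$ and $0\leq i\leq s$, we
\emph{reduce $b$ beyond $i$} as follows. For $j=i+1,\ldots,d$ in turn we
replace $b$ by
\begin{equation}\label{eq:reduce}
g_j^{-\lfloor c_{p_j}(b)/n_j\rfloor}\,b \quad\text{if } j\leq s,\qquad
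\exp(-c_{p_j}(b)x_j)\,b \quad\text{if } j>s.
\end{equation}
The multipliers lie in $H_k$. By \eqref{eq:add} step $j$ changes no entry with
label below $p_j$. So the result satisfies
\begin{equation}\label{eq:reduced}
0\leq c_{p_j}(b)<n_j \quad (i<j\leq s),\qquad c_{p_j}(b)=0\quad (j>s).
\end{equation}
We call $b$ \emph{reduced} if \eqref{eq:reduced} holds with $i=0$. We call the
$k$-sequence \emph{reduced} if each $g_i$ satisfies \eqref{eq:reduced} for its
own index $i$. Reducing every $g_i$ beyond $i$ turns a $k$-sequence into a
reduced one with the same $n_i$.

The next proposition passes from $k-1$ to $k$, and at the same time keeps
track of a coset of $G(\Q)$. The use of the Hermite normal form in it follows
\cite{gp}, Lemma 5.1, which goes back to Eick.

\begin{proposition}\label{prop:step}
Let $g_1,\ldots,g_s$ be a reduced $(k-1)$-sequence, and let $b\in Z_{k-1}$ be
reduced.
\begin{enumerate}
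\item If $k$ is a pivot, then $g_1,\ldots,g_s,\exp(x_{s+1})$ is a $k$-sequence,
and $b\in Z_k$.
\item Suppose that $k$ is not a pivot. Let $(e_{ij})$ be the upper triangular
$s\times s$ matrix in Hermite normal form whose rows span
\[ \Lambda=\Big\{ e\in\Z^s \Bigm| \sum_j e_j\chi_k(g_j)=0\Big\}. \]
Then the elements $g_i'=g_i^{e_{ii}}\cdots g_s^{e_{is}}$ form a $k$-sequence.
The coset $G(\Q)b$ meets $Z_k$ if and only if
$\sum_j e_j\chi_k(g_j)=-\chi_k(b)$ has a solution $e\in\Z^s$, and then
$g_1^{e_1}\cdots g_s^{e_s}b\in Z_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) we have $k=p_{s+1}$, so $c_k$ vanishes on $b$ and on the $g_i$ by
\eqref{eq:reduced}. Hence they lie in $Z_k$. As $H_k\subseteq H_{k-1}$, the
number $n_i$ still generates $c_{p_i}(H_k\cap F_{p_i})$. Finally,
$\exp(x_{s+1})$ lies in $H_k\cap F_k$ and has entry $1$ at the label $k$.

In (2) the lattice $\Lambda$ has rank $s$ because $\Q/\Z$ is a torsion group.
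Write $h\in H_{k-1}$ as $g_1^{e_1}\cdots g_s^{e_s}z$, as in Lemma \ref{lem:seq}.
Here $z\in G_k=G_{k+1}$, so $\chi_k(h)=\sum_j e_j\chi_k(g_j)$. If
$h\in H_k\cap F_{p_i}$, then $e\in\Lambda$ and $e_j=0$ for $j<i$. So $e_{ii}$
divides $e_i$, and $c_{p_i}(h)$ is a multiple of $e_{ii}n_i=c_{p_i}(g_i')$.
Since $g_i'\in H_k\cap F_{p_i}$, we have a $k$-sequence. The last statement
follows from $G(\Q)b\cap Z_{k-1}=H_{k-1}b$ and
$\chi_k(hb)=\chi_k(h)+\chi_k(b)$.
\end{proof}

\section{An example}\label{sect:exa}

Let $m=4$. The three superdiagonals carry the labels $1,2,3$, then $5,6$,
then $9$. Let $y$ have ones on the first superdiagonal and zeros elsewhere,
and let $\g$ be spanned by $x_1=y$ and $x_2=y^2$. The pivots are $1$ and $5$.

For $k=1$ we get the generator $\exp(y)$, which reduces to
\[ g_1=\exp(-\tfrac12y^2)\exp(y)=1+y-\tfrac13y^3. \]
For $k=5$ we adjoin $g_2=1+y^2$. Nothing else happens before $k=9$, where
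$\chi_9(g_1)=-\frac13+\Z$ and $\chi_9(g_2)=0$. So $g_1$ is replaced by
$g_1^3=1+3y+3y^2$, which reduces to $g_2^{-3}g_1^3$. We obtain the T-sequence
\[ 1+3y-9y^3,\qquad 1+y^2 \]
for $G(\Z)$. The element $b=1+\beta y^3$, with $\beta\in\Q$, is unchanged up to
the last step. That step shows that $G(\Q)b$ contains an integral matrix
exactly when $3\beta\in\Z$. For $\beta=\frac13$ it yields $g_1b=1+y$.

\section{The size of the coefficients}\label{sect:size}

There are $N$ steps, and a reduction involves up to $d$ exponents, each
depending on the earlier ones. So a polynomial bound for a single operation
is not enough. In this section we obtain uniform bounds from the strict
inequality in \eqref{eq:label}.

For a positive integer $D$ we call a rational number \emph{$D$-bounded} if it
lies in $D^{-1}\Z$ and has absolute value at most $D$. A matrix is $D$-bounded
if its entries are. Any finite list of rational numbers is $D$-bounded for
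some $D$ with $\log D$ linear in the length of the list in bits.

\begin{lemma}\label{lem:size}
Let $q_1<\cdots<q_l$ be labels, and let $y_j\in I_{q_j}$ satisfy
$c_{q_j}(y_j)=1$. Let $b_0\in\UT$, $t_j\in\Q$ and $b_j=\exp(t_jy_j)b_{j-1}$ for
$1\leq j\leq l$. Suppose that $b_0$, the $y_j$ and the numbers
$\rho_j=c_{q_j}(b_l)$ are $D$-bounded. Then all $t_j$ and all $b_j$ are
$K^{N+1}$-bounded, where $K=m!\,m^{3m}D^m$.
\end{lemma}

\begin{proof}
Expanding the exponentials we get
\begin{equation}\label{eq:expand}
b_j=\sum_e t_1^{e_1}\cdots t_j^{e_j}M_e,\qquad
M_e=\frac{y_j^{e_j}\cdots y_1^{e_1}b_0}{e_1!\cdots e_j!},
\end{equation}
where $e$ runs over the vectors of non-negative integers with
$|e|=\sum e_i<m$. There are at most $(l+1)^m\leq m^{2m}$ terms. Each $KM_e$ is
integral, and the entries of $M_e$ are at most $(mD)^m$ in absolute value. Put
$w(e)=\sum e_iq_i$. By \eqref{eq:ideal},
\begin{equation}\label{eq:weight}
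M_e\in I_{w(e)+|e|-1}\qquad (e\neq 0).
\end{equation}

We show by induction that $t_j$ is $K^{q_j}$-bounded. By \eqref{eq:add} we have
$t_j=\rho_j-c_{q_j}(b_{j-1})$. A term of the expansion of $b_{j-1}$ can
contribute to $c_{q_j}(b_{j-1})$ only if $w(e)\leq q_j-1$. For $|e|\leq 1$ this
holds because $q_i<q_j$ for $i<j$, and for $|e|\geq 2$ it follows from
\eqref{eq:weight}. By induction the monomials in $t_1,\ldots,t_{j-1}$ that
contribute are $K^{q_j-1}$-bounded. Therefore $K^{q_j}t_j\in\Z$, and
\[ |t_j|\leq D+m^{3m}D^mK^{q_j-1}\leq K^{q_j}. \]
This completes the induction. By \eqref{eq:weight} the non-zero terms of
\eqref{eq:expand} have $w(e)\leq N$. So their monomials are $K^N$-bounded, and
$b_j$ is $K^{N+1}$-bounded.
\end{proof}

\begin{corollary}\label{cor:size}
Suppose that $a\in\UT$ and $x_1,\ldots,x_d$ are $D$-bounded. There is an integer
$D'$, independent of $k$, with $\log D'=O(m^3\log D+m^4\log m)$, such that all
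members of reduced $k$-sequences and all reduced elements of $G(\Q)a\cap Z_k$
are $D'$-bounded.
\end{corollary}

\begin{proof}
Multiplying $g\in G(\Q)$ on the right by suitable
$\exp(-t_1x_1),\ldots,\exp(-t_dx_d)$ in turn, we move it into
$G_{p_2},\ldots,G_{p_d}$ and finally to $1$. So every element of $G(\Q)a$ has the
form $\exp(t_dx_d)\cdots\exp(t_1x_1)a$. By \eqref{eq:reduced} and Lemma
\ref{lem:seq}(2), the pivot entries of the elements in question are integers
between $0$ and $m!D$. Now apply Lemma \ref{lem:size} with $y_j=x_j$, with
$b_0=1$ or $b_0=a$, and with $m!D$ in place of $D$.
\end{proof}

\section{The algorithm for unipotent groups}\label{sect:main}

We can now assemble the first algorithm. The case $m=1$ is trivial, so we
keep the assumption $m\geq 2$.

\begin{algorithm}[Unipotent groups]\label{alg:unip}
{\bf Input:} the Lie algebra $\g$ of a unipotent group $G\subset\GL_m(\C)$
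defined over $\Q$, and lattices $L,L'\subset\Q^m$ of rank $m$.\\
{\bf Output:} a T-sequence for $G_L$; and $g\in G(\Q)$ with $gL'=L$, or the
statement that there is no such $g$.
\begin{enumerate}
\item Find a basis of $L$ in which $\g$ is strictly upper triangular, and use
it to identify $L$ with $\Z^m$. Compute $x_1,\ldots,x_d$.
\item Write $L'=a\Z^m$ with $a$ upper triangular with positive diagonal. If
$a\in\UT$, let $b$ be the result of reducing $a$ with respect to the empty
$0$-sequence. Otherwise leave $b$ undefined.
\item For $k=1,\ldots,N$ do the following.
\begin{enumerate}
\item Compute a $k$-sequence by Proposition \ref{prop:step}. If $b$ is
defined, replace it by the element of $G(\Q)b\cap Z_k$ given there, or make it
undefined if this set is empty.
\item Reduce the $k$-sequence, and $b$ if it is defined. In all these
reductions take the multipliers $g_j$ from the sequence found in (a).
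\end{enumerate}
\item Return $g_1,\ldots,g_d$, and $g=ba^{-1}$ if $b$ is defined, in the
original coordinates. If $b$ is undefined, report that there is no $g$.
\end{enumerate}
\end{algorithm}

Only Step 1 needs a comment. With $V=\Q^m$, the chain
$V\supset\g V\supset\g(\g V)\supset\cdots$ reaches $0$ in at most $m$ steps. We
select a basis of each term among the vectors $xv$, where $x$ is in the given
basis of $\g$ and $v$ is in the basis of the preceding term. These vectors have
polynomial size. From them we select a basis of $V$ in which $\g$ is strictly
upper triangular. In these coordinates the Hermite normal form gives an upper
triangular matrix whose columns are a basis of $L$, and this basis is as
required.

\begin{theorem}\label{thm:unip}
Algorithm \ref{alg:unip} is correct and runs in deterministic polynomial time.
That is, given the Lie algebra of a unipotent group $G\subset\GL_m(\C)$ defined
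over $\Q$ and lattices $L,L'\subset\Q^m$ of rank $m$, one can compute a
T-sequence for $G_L$, and find $g\in G(\Q)$ with $gL'=L$ or decide that none
exists, with a number of bit operations polynomial in the length of the input.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:step}, pass $k$ of Step 3 ends with a reduced
$k$-sequence. So the output is a T-sequence by Lemma \ref{lem:seq}(3). For
$g\in G(\Q)$ we have $gL'=L$ if and only if $ga\in\GL_m(\Z)$. The matrix $ga$ is
triangular and has the same positive diagonal as $a$. Hence the condition means
that $a\in\UT$ and $ga\in Z_N$. If $a\in \UT$, then after pass $k$ the element
$b$ is defined exactly when $G(\Q)a\cap Z_k$ is not empty, and then it lies in
this set. This proves correctness.

Step 1 and the computation of $a$ take polynomial time. So $a$ and the $x_i$
are $D$-bounded with $\log D$ polynomial in the length of the input. Next, a
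reduction \eqref{eq:reduce} takes time polynomial in the size of $b$, the $g_j$
and the $x_j$. Indeed, it has the form considered in Lemma \ref{lem:size}, with
$y_j=\log(g_j)/n_j$ for $j\leq s$ and $y_j=x_j$ for $j>s$, and the $\rho_j$ are
integers bounded by \eqref{eq:reduced}. So all exponents and intermediate
matrices have polynomial size. Powers are computed as $g^e=\exp(e\log g)$. In
particular Step 2 takes polynomial time.

By Corollary \ref{cor:size}, every pass of Step 3 starts with $D'$-bounded
matrices, for one and the same $D'$. Part (a) consists of linear algebra over
$\Z$ and of at most $d+1$ products, each of at most $d+1$ powers of these
matrices. Part (b) consists of at most $d+1$ independent reductions applied to
the output of (a). So the time for one pass is bounded by a polynomial that
does not depend on $k$, and there are fewer than $m^2$ passes.
\end{proof}

\begin{corollary}
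Let $g_1,\ldots,g_d$ be the T-sequence found by Algorithm \ref{alg:unip}. A given
$h\in G_L$ can be written as $g_1^{e_1}\cdots g_d^{e_d}$, and a finite
presentation of $G_L$ on the $g_i$ can be computed (with exponents in binary),
in deterministic polynomial time.
\end{corollary}

\begin{proof}
Reducing $h$ beyond $0$ carries out the procedure in the proof of Lemma
\ref{lem:seq}(1). So it yields the $e_i$, and we have seen that it takes
polynomial time. The resulting expressions for the commutators $[g_i,g_j]$ are
defining relations (cf. \cite{gp}, Remark 7.3).
\end{proof}

\section{Some algorithms for units}\label{sect:units}

This section provides what we need to handle a maximal torus. A \emph{power
product} in a finite dimensional $\Q$-algebra $A$ is an unevaluated expression
$\alpha_1^{\nu_1}\cdots\alpha_l^{\nu_l}$, with $\alpha_i\in A^\times$ given
explicitly and $\nu_i\in\Z$ in binary. Some such device is unavoidable. For
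example, for $k\geq 1$ the units of norm $1$ in $\Z[2^k\sqrt2]$ are generated by
$-1$ and $(3+2\sqrt2)^{2^{k-1}}$. We consider the following problems.
\begin{itemize}
\item \textsc{Factor}: find the prime factors of a positive integer.
\item \textsc{DiscLog}: given non-zero elements $a,b$ of a finite field, find
$i$ with $a^i=b$, or decide that there is none.
\item \textsc{Units}: given a number field with a basis of its ring of
integers, find generators of the unit group of that ring, as power products.
\end{itemize}
A \emph{reduction to} some problems is a probabilistic algorithm that may call
oracles for them on instances of polynomial size, and whose running time is
polynomial in the length of its input and of the answers received.

Let $E$ be an \'etale algebra, that is, a finite product of number fields,
given by structure constants over $\Q$. Let $\OO_E$ be its maximal order. We
use two known results.
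\begin{enumerate}
\item[(A)] The decomposition of $E$ into fields, and a primitive element, can
be found in polynomial time (\cite{ls}). Computing $\OO_E$, the prime ideals
over a given integer, and valuations at these primes, reduces to
\textsc{Factor} (\cite{lenstra}, Section 4).
\item[(B)] For a finite ring $R$, finding a finite presentation of $R^\times$
and writing given units in its generators reduces to \textsc{Factor} and
\textsc{DiscLog} (Hofmann, \cite{hofmann}, Theorem 4.5).
\end{enumerate}
For commuting elements $\alpha_1,\ldots,\alpha_r$ of a group and $e\in\Z^r$ we
write $\alpha^e=\prod\alpha_i^{e_i}$. Their \emph{relation lattice} is
$\{e\mid\alpha^e=1\}$. If $R$ is commutative, then (B) and linear algebra over
$\Z$ give the relation lattice of any list of units of $R$.

\begin{lemma}\label{lem:finite}
The following tasks reduce to \textsc{Factor} and \textsc{DiscLog}.
\begin{enumerate}
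\item Given a power product $t\in\OO_E^\times$ and an integer $c\geq 1$, compute
$t$ modulo $c\OO_E$.
\item Given commuting automorphisms $\alpha_1,\ldots,\alpha_r$ of a finite
abelian group $Y$, presented by generators and relations, and $y\in Y$, compute
$\{e\in\Z^r\mid \alpha^ey=y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $E$ is a field and that $t=\prod\alpha_j^{\nu_j}$
with $\alpha_j\in\OO_E$. By the Chinese remainder theorem it suffices to work
modulo a prime power $\p^l$ dividing $c$. Choose
$\gamma\in\p^{-1}\setminus\OO_E$. Then
$\beta_j=\alpha_j\gamma^{v_\p(\alpha_j)}$ lies in $\OO_E\setminus\p$ and has
polynomial size. Since $v_\p(t)=0$ we have $t=\prod\beta_j^{\nu_j}$, and this is
evaluated in $(\OO_E/\p^l)^\times$ by repeated squaring.

For (2) we compute the subring $R_0$ of $\mathrm{End}(Y)$ generated by the
$\alpha_i$, by starting from $\Z\cdot 1$ and repeatedly adding its multiples by
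the $\alpha_i$. The subgroup grows at most $\log_2|\mathrm{End}(Y)|$ times. The
$\alpha_i$ have finite order, so they are units of the commutative ring $R_0$.
The required lattice is their relation lattice in $R_0/\mathrm{Ann}(y)$.
\end{proof}

The next lemma is a known application of lattice reduction (cf. \cite{bp},
\cite{ge}). We include a proof of the form that we need.

\begin{lemma}\label{lem:lll}
Let $v_1,\ldots,v_q\in\R^h$, and let $R$ be a positive integer such that
$\|v_j\|\leq R$ and all non-zero elements of $\sum\Z v_j$ have length at least
$1/R$. Then a basis of the relation lattice of the $v_j$ can be computed in
time polynomial in $q$, $h$ and $\log R$, from approximations of the $v_j$ to
polynomially many bits.
\end{lemma}

\begin{proof}
Let $k$ be the dimension of the real span of the $v_j$, and put
$X=(1+2qR^2)^q$. Take $k$ linearly independent $v_j$ and any one further $v_j$.
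Their $(X+1)^{k+1}$ combinations with coefficients in $\{0,\ldots,X\}$ lie in a
$k$-dimensional ball of radius $qXR$. By comparing volumes, they take at most
$(1+2qXR^2)^k\leq X^{k+1}$ values, so two of them coincide. In this way we get
$q-k$ independent relations with entries at most $X$ in absolute value. In
particular the relation lattice has rank $q-k$.

Put $B=2^q(h+1)qX$ and $H=2(1+qh)RB$. Choose $w_j\in\Z^h$ within $1$ of $Hv_j$
in each coordinate, and consider the lattice of the vectors
$\hat e=(e,\sum e_jw_j)$ with $e\in\Z^q$. We have
\[ \Big\|\sum e_jw_j-H\sum e_jv_j\Big\|\leq qh\max|e_j|. \]
So the relations found above have $\|\hat e\|\leq(h+1)qX$. By \cite{lll},
Proposition 1.12, the first $q-k$ vectors of an LLL-reduced basis have length at
most $B$. Conversely, if $\|\hat e\|\leq B$, then
$\|\sum e_jv_j\|\leq(1+qh)B/H<1/R$, so $e$ is a relation. Hence the reduced basis
vectors of length at most $B$ give $q-k$ relations that are part of a basis of
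$\Z^q$. They form a basis of the relation lattice.
\end{proof}

For the trivial torus the following proposition computes the relation lattice
of a list of units, and the proof is then Ge's method (\cite{ge}; see also
\cite{vangent}). For a general torus the values of the characters lie in a
field that is too large to construct, and we only approximate them.

\begin{proposition}\label{prop:torus}
Let $T\subseteq(E\otimes\C)^\times$ be a torus defined over $\Q$, given by its Lie
algebra $\mathfrak{t}\subseteq E$. Let
$\varepsilon_1,\ldots,\varepsilon_r\in\OO_E^\times$ be given as power products.
Then a basis of $\{e\in\Z^r\mid\varepsilon^e\in T\}$ can be computed in
deterministic polynomial time. A basis of $\OO_E$ is not needed.
\end{proposition}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_n$ be the homomorphisms $E\to\C$. They identify
$E\otimes\C$ with $\C^n$. Their values can be approximated in time polynomial in
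the number of bits required, by approximating the roots of the minimal
polynomial of a primitive element. For $a\in\Z^n$ put
$\psi_a(t)=\prod_j\sigma_j(t)^{a_j}$. The subtorus $T$ of $(\C^\times)^n$ is the
common kernel of the $\psi_a$ with $a$ in
\[ M=\Big\{a\in\Z^n \Bigm| \sum_j a_j\sigma_j(x)=0
\text{ for all } x\in\mathfrak{t}\Big\}, \]
and $\mathfrak{t}\otimes\C$ is identified with $M^\perp$, a subspace of $\C^n$
spanned by rational vectors.

We first compute $M$. If $\mathfrak{t}=0$ then $M=\Z^n$. Otherwise let
$b_1,\ldots,b_h$ be a basis of $\mathfrak{t}$, scaled to be integral over $\Z$,
and let $B=(\sigma_j(b_i))$. Then $B=QB_0$ with $Q\in\GL_h(\C)$ and $B_0$
rational of rank $h$. So the integral matrix
$BB^{\mathsf T}=(\mathrm{Tr}_{E/\Q}(b_ib_j))$ has determinant $\Delta\neq0$, and
\[ P=\Delta B^{\mathsf T}(BB^{\mathsf T})^{-1}B
    =\Delta B_0^{\mathsf T}(B_0B_0^{\mathsf T})^{-1}B_0. \]
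The first expression shows that the entries of $P$ are algebraic integers, and
the second that they are rational. So $P$ is integral, and we find it exactly by
approximating the first expression and rounding. Then $M=\Z^n\cap\ker P$. Let
$a_1,\ldots,a_l$ be a basis of $M$. If $l=0$ the answer is $\Z^r$, so let $l>0$.

Let $\mu=\lceil\max\|a_i\|\rceil$ and $C=l\mu^l$. By Cramer's rule and
Hadamard's inequality, every $a\in M$ with $\|a\|\leq\mu$ can be written
$a=\sum\lambda_ia_i$ with $\lambda_i\in\Z$ and $\sum|\lambda_i|\leq C$. The
absolute Galois group of $\Q$ permutes the $\sigma_j$, and the corresponding
permutations of coordinates preserve $M$. So for $t\in E^\times$ every conjugate
of $\psi_{a_i}(t)$ has the form $\psi_a(t)$ with $a\in M$ and $\|a\|\leq\mu$.

Fix a complex logarithm of each $\sigma_j(\alpha)$, where $\alpha$ runs over the
bases in the given power products. Taking integral linear combinations we get,
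for $1\leq j\leq r$, a vector $v_j\in\C^l$ whose $i$-th coordinate is a logarithm
of $\psi_{a_i}(\varepsilon_j)$. Let $v_{r+1},\ldots,v_{r+l}$ be
$2\pi\sqrt{-1}$ times the standard basis vectors. The numbers
$\big|\log|\sigma_j(\alpha)|\big|$ are polynomially bounded. So the $v_j$ can be
approximated in polynomial time, and their lengths have an upper bound with
polynomially many bits. The lattice that we want is the projection to $\Z^r$ of
the relation lattice of $v_1,\ldots,v_{r+l}$.

In order to apply Lemma \ref{lem:lll}, we show that an integral combination
$z=(z_1,\ldots,z_l)$ of the $v_j$ with $\|z\|<1/(2C)$ is zero. There is a unit
$t$ with $\exp(z_i)=\psi_{a_i}(t)$ for all $i$. Every conjugate of
$\psi_{a_i}(t)$ has the form $\exp(\sum\lambda_jz_j)$, where
$|\sum\lambda_jz_j|<1/2$. So all conjugates of the algebraic integer
$\psi_{a_i}(t)-1$ have absolute value less than $\exp(1/2)-1<1$. Hence this
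integer is zero. Thus $z_i\in2\pi\sqrt{-1}\,\Z$, which forces $z=0$.
\end{proof}

\section{The algorithm for solvable groups}\label{sect:solv}

Now let $G\subset\GL_m(\C)$ be connected, solvable and defined over $\Q$. Let
$A$ be the associative $\Q$-algebra with $1$ generated by $\g$, and let $\rad$ be
its radical. A subscript $\C$ denotes extension of scalars. As $G$ is generated
by exponentials, we have $G\subseteq A_\C^\times$ and $G(\Q)\subseteq A^\times$.
We begin by making the usual decomposition of $G$ compatible with $A$.

\begin{lemma}\label{lem:split}
We have $\rad^m=0$. In deterministic polynomial time one can compute $A$, $\rad$
and an \'etale subalgebra $E$ with $A=E\oplus\rad$ such that $G=U\rtimes T$,
where $U=G\cap(1+\rad_\C)$ is unipotent and $T=G\cap E_\C$ is a torus. The Lie
algebras of $U$ and $T$ are $\g\cap\rad$ and $\g\cap E$.
\end{lemma}

\begin{proof}
Let $y_1,\ldots,y_d$ be the given basis of $\g$. We build a basis of $A$ by
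starting from $1$ and adjoining independent products with the $y_i$; its members
have at most $m^2$ factors. The radical is the kernel of the form
$\mathrm{tr}(ab)$ on $A$. By Lie's theorem $A_\C$ is triangular in some basis.
The distinct homomorphisms $\sigma_1,\ldots,\sigma_n:A_\C\to\C$ on the diagonal
give a surjection onto $\C^n$ with kernel $\rad_\C$. So $\rad^m=0$ and
$n=\dim A/\rad$.

The $\sigma_i$ have distinct restrictions to $\g$. Hence for some integer
$0\leq\lambda\leq dn^2$ the element $x=\sum\lambda^iy_i$ has $n$ distinct
eigenvalues, and we recognize this from its characteristic polynomial. Its
semisimple part $s\in\Q[x]$ can be computed in polynomial time (\cite{ls}). The
algebra $E=\Q[s]$ is \'etale of dimension $n$, so $A=E\oplus\rad$.

The element $s$ lies in $\g$, and therefore in the Lie algebra of a maximal torus
$T'$ of $G$. The group $U$ is the set of unipotent elements of $G$, and
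$G=U\rtimes T'$ (\cite{borel}, 4.4, 11.8 and 10.6). The linear span of $T'$ is a
diagonalizable subalgebra of $A_\C$, so its dimension is at most $n$. It contains
$s$, so it equals $E_\C$. As $U\cap E_\C=1$ we get $T'=G\cap E_\C$. Finally,
$\g_\C$ is the sum of the Lie algebras of $U$ and $T$, which lie in $\rad_\C$ and
$E_\C$ respectively.
\end{proof}

Let $\pi:A\to E$ be the projection along $\rad$. It is a ring homomorphism, and
it maps $G(\Q)$ onto $T(\Q)$ with kernel $U(\Q)$. The set
$S=\{a\in A\mid aL\subseteq L\}$ is an order in $A$, and
$G_L=G(\Q)\cap S^\times$. In general $S$ is not stable under $\pi$, so we
connect it to an order that is. Put
\[ \OO=\pi(S),\qquad X=\OO\,(1-\pi)(S)\,\OO,\qquad J=X+X^2+\cdots+X^{m-1}, \]
where products denote additive spans. Then $\OO\oplus J=S+J$ is an order in $A$,
and $J$ is an ideal of it with $J^m=0$. So we get a chain of orders
\[ S_k=S+J^k,\qquad \OO\oplus J=S_1\supseteq S_2\supseteq\cdots\supseteq S_m=S. \]
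Let $f=[S_1:S]$, so that $fS_1\subseteq S$. If $X$ has a $D$-bounded basis, then
$X^k$ is spanned by $(mD)^k$-bounded matrices. So the Hermite normal forms of
$X,X^2,\ldots,X^{m-1}$ have polynomial size, and they can be computed one after
the other. Thus we find the $S_k$ and $f$ in polynomial time. We set
\[ \Gamma_k=G(\Q)\cap S_k^\times,\qquad U_k=U(\Q)\cap S_k^\times,\qquad
\Theta_k=\pi(\Gamma_k)\cong\Gamma_k/U_k. \]
Then $\Gamma_m=G_L$. Note that $S_k^\times=S_k\cap S_1^\times$, because an element
of an order is a unit exactly when left multiplication by it on $A$ has
determinant $\pm1$.

\begin{lemma}\label{lem:lift}
Let $1\leq k\leq m$ and $n=\dim E$.
\begin{enumerate}
\item We have $\Theta_1=T(\Q)\cap\OO^\times$ and $[\Theta_1:\Theta_k]\leq f^n$.
\item Generators of $U_k$ can be computed in polynomial time.
\item Let $t\in\Theta_k$. Given only an element $\tau\in\OO$ with
$\tau\equiv t \bmod f\OO$, one can compute in polynomial time $u\in U(\Q)$ with
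$ut\in\Gamma_k$. It satisfies $ut\equiv u\tau \bmod fS_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first equality holds because $\pi(S_1)=\OO\subseteq S_1$. If $t\in\Theta_1$
is congruent to $1$ modulo $f\OO$, then $t\in S$. So $t\in\Gamma_k$ and
$t=\pi(t)\in\Theta_k$. This gives the bound on the index.

For (2) and (3) let $U$ act on $A$ by left multiplication. This action is
faithful and unipotent, and its differential is left multiplication by
$\g\cap\rad$. An element $a\in A$ lies in $S_k^\times$ if and only if $aS_k=S_k$.
So $U_k$ is the stabilizer of the lattice $S_k$, and Theorem \ref{thm:unip} gives
(2). As $t\in S_1^\times$ we have $tS_k\supseteq tfS_1=fS_1$, and therefore
\[ tS_k=\tau S_k+fS_1. \]
So we can compute the lattice $tS_k$. Since $t\in\Theta_k$, some $u\in U(\Q)$ maps
it to $S_k$, and Theorem \ref{thm:unip} finds one. Finally
$u=(ut)t^{-1}\in S_1$, which gives the congruence.
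\end{proof}

To pass from $\Theta_k$ to $\Theta_{k+1}$ we describe a stabilizer as the kernel
of a derivation, as is done for polycyclic groups in \cite{eo}. Let $k<m$, let
$W=S_k/S_{k+1}$, and let $\partial:S_k\to W$ be the projection. Then $W$ is a
finite $S$-bimodule. It is annihilated by $f$, and on both sides by $S\cap J$,
which is the kernel of $\pi:S\to\OO$. So $W$ is a bimodule over $\OO/f\OO$; we
denote these actions by a dot. Writing $a,b\in S_k$ as sums of elements of $S$
and $J^k$, and using $J^{2k}\subseteq J^{k+1}$, we get
\[ \partial(ab)=\pi(a)\cdot\partial(b)+\partial(a)\cdot\pi(b). \]
For $g\in\Gamma_k$ and $w\in W$ put $g*w=\pi(g)\cdot w\cdot\pi(g)^{-1}$ and
$\delta(g)=\partial(g)\cdot\pi(g)^{-1}$. Then
\begin{equation}\label{eq:cocycle}
\delta(gh)=\delta(g)+g*\delta(h),
\end{equation}
and $\delta(g)=0$ if and only if $g\in\Gamma_{k+1}$. The group $U_k$ acts
trivially on $W$. So $\delta$ is a homomorphism on $U_k$, and $W_0=\delta(U_k)$ is
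a subgroup of $W$.

\begin{proposition}\label{prop:action}
The group $\Theta_k$ acts by automorphisms on $Y_k=W/W_0\oplus\Z/f\Z$ by the rule
\[ \pi(g)\,(w+W_0,\,z)=(g*w+z\delta(g)+W_0,\,z)\qquad(g\in\Gamma_k). \]
The stabilizer of $(0,1)$ is $\Theta_{k+1}$.
\end{proposition}

\begin{proof}
For $g\in\Gamma_k$ and $u\in U_k$, equation \eqref{eq:cocycle} gives
$\delta(gug^{-1})=g*\delta(u)$. So $W_0$ is stable under $\Gamma_k$. Again by
\eqref{eq:cocycle}, the rule defines an action of $\Gamma_k$ on $Y_k$. The subgroup
$U_k$ acts trivially, so the action factors through $\Theta_k$. The element
$\pi(g)$ fixes $(0,1)$ if and only if $\delta(g)\in W_0$. Since
$\delta(ug)=\delta(u)+\delta(g)$, this says that $ug\in\Gamma_{k+1}$ for some
$u\in U_k$. That is equivalent to $\pi(g)\in\Theta_{k+1}$.
\end{proof}

\begin{algorithm}[Solvable groups]\label{alg:solv}
{\bf Input:} the Lie algebra of a connected solvable group $G\subset\GL_m(\C)$
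defined over $\Q$, and a lattice $L\subset\Q^m$ of rank $m$.\\
{\bf Output:} generators of $G_L$, as power products in $A$.
\begin{enumerate}
\item Compute $A$, $E$, $\pi$, $\OO$, the orders $S_k$ and the integer $f$.
\item Compute $\OO_E$, and generators $\varepsilon_1,\ldots,\varepsilon_r$ of
$\OO_E^\times$. Put $c=f\,[\OO_E:\OO]$.
\item Compute generators $\theta_1,\ldots,\theta_l$ of $\Theta_1$, as power
products. Write $\Lambda_k=\{e\in\Z^l\mid\theta^e\in\Theta_k\}$, so that
$\Lambda_1=\Z^l$.
\item For $k=1,\ldots,m$ do the following.
\begin{enumerate}
\item Compute generators of $U_k$.
\item For each row $e$ of the Hermite normal form of $\Lambda_k$, compute
$u_e\in U(\Q)$ with $u_e\theta^e\in\Gamma_k$.
\item If $k<m$, compute $Y_k$, the action of these $\theta^e$ on it, and the
Hermite normal form of $\Lambda_{k+1}$.
\end{enumerate}
\item Return the generators of $U_m$ and the elements $u_e\theta^e$ found for
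$k=m$.
\end{enumerate}
\end{algorithm}

We explain how the steps after the first are carried out.
\begin{enumerate}
\item[2.] We use (A), and call \textsc{Units} once for each field factor of $E$.
\item[3.] By Lemma \ref{lem:lift}(1) we have to intersect the lattices
$\{e\mid\varepsilon^e\in T\}$ and $\{e\mid\varepsilon^e\in\OO^\times\}$. The first
is given by Proposition \ref{prop:torus}. For the second we argue as in
\cite{kp}. A unit of $\OO_E$ lies in $\OO^\times$ if and only if its residue
modulo $c\OO_E$ lies in $(\OO/c\OO_E)^\times$. By (B) we find generators of the
latter group. By Lemma \ref{lem:finite}(1) and (B) we find the relation lattice,
in $(\OO_E/c\OO_E)^\times$, of the residues of the $\varepsilon_j$ followed by
these generators. We project it to the first $r$ coordinates.
\item[4.] Part (a) is Lemma \ref{lem:lift}(2). For (b) we compute a small
representative $\tau$ of $\theta^e$ modulo $c\OO_E$. As $c\OO_E\subseteq f\OO$,
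Lemma \ref{lem:lift}(3) applies to $\tau$. In (c) the group $W_0$ is generated by
the images under $\partial$ of the generators of $U_k$. For $g=u_e\theta^e$ we
have $\partial(g)=\partial(u_e\tau)$, and $\pi(g)^{\pm1}$ acts on $W$ as
$\tau^{\pm1}\in\OO/f\OO$ does. So we know the action of $\theta^e$ on $Y_k$.
Proposition \ref{prop:action} and Lemma \ref{lem:finite}(2) then give
$\Lambda_{k+1}$ in terms of the basis of $\Lambda_k$.
\end{enumerate}

\begin{theorem}\label{thm:solv}
Let $G\subset\GL_m(\C)$ be a connected solvable group defined over $\Q$, given by
its Lie algebra, and let $L\subset\Q^m$ be a lattice of rank $m$. Algorithm
\ref{alg:solv} returns generators of $G_L$, as power products. It runs in
probabilistic polynomial time, given oracles for \textsc{Factor},
\textsc{DiscLog} and \textsc{Units}.
\end{theorem}

\begin{proof}
The comments above show by induction that each $\Lambda_k$ is computed
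correctly. The output lies in $\Gamma_m=G_L$. It contains generators of the kernel
$U_m$ of $\pi:\Gamma_m\to\Theta_m$, and its image generates $\Theta_m$. Hence it
generates $G_L$.

Step 1 takes polynomial time. So $\OO_E$, the integer $c$, and all finite rings
and modules that occur have descriptions of polynomial size. Steps 2 and 3 are
reductions to the three oracles. By Lemma \ref{lem:lift}(1) the lattice
$\Lambda_k$ has index at most $f^n$ in $\Z^l$. So the entries of its Hermite normal
form are at most $f^n$. This matrix is the only information that one pass of
Step 4 hands to the next, since the generators of $U_k$ and the $u_e$ are computed
afresh. Therefore one polynomial bounds the time of each of the $m$ passes.
\end{proof}

\section{The complexity of the solvable case}\label{sect:compl}

We end by showing that any algorithm for solvable groups has to solve the three
problems that we used as oracles.

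\begin{theorem}\label{thm:equiv}
The following are equivalent under probabilistic polynomial time reductions,
generators being written as power products.
\begin{enumerate}
\item[(a)] Computing generators of $G_L$ from $L$ and the Lie algebra of a
connected solvable group $G$ defined over $\Q$.
\item[(b)] Computing generators of the unit group of an order in an \'etale
algebra.
\item[(c)] Solving all three of \textsc{Factor}, \textsc{DiscLog} and
\textsc{Units}.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:solv} reduces (a) to (c). If $\OO$ is an order in an \'etale
algebra $E$, let $G=E_\C^\times$ act on $E_\C$ by multiplication and take
$L=\OO$. Then $\g=A=E$ and $G_L=\OO^\times$. So (b) is a special case of (a).

It remains to reduce (c) to (b). Let $R$ be either $\Z/c\Z$ or a finite field of
characteristic $c$, and let $a,b\in R^\times$. We claim that one instance of (b)
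suffices to compute
\[ \Omega=\{(i,j)\in\Z^2\mid a^i=b^j\}. \]
Let $\mu\in(\Z/c\Z)[x]$ be $x-a$ in the first case, and the minimal polynomial of
$a$ in the second. Then $\mu(x)(x+\mu(0)^{-1})$ is monic of some degree
$\nu\geq2$ and has constant term $1$. Lift it to a monic $P_0\in\Z[x]$ with
constant term $1$. A multiple root of $P_0+\lambda cx$ is a root of
$xP_0'-P_0$, a non-zero polynomial of degree $\nu$. Such a root is non-zero and
determines $\lambda$. So $P=P_0+\lambda cx$ is squarefree for some
$\lambda\in\{0,\ldots,\nu\}$. Then $\Z[\alpha]=\Z[x]/(P)$ is an order in an
\'etale algebra, the class $\alpha$ of $x$ is a unit, and there is a homomorphism
$\varphi:\Z[\alpha]\to R$ with $\varphi(\alpha)=a$. In the same way we construct
$\varphi':\Z[\beta]\to R$ with $\varphi'(\beta)=b$. By linear algebra over $\Z$ we
compute the order
\[ \OO=\{(\xi,\eta)\in\Z[\alpha]\times\Z[\beta]\mid
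\varphi(\xi)=\varphi'(\eta)\}. \]
We have $(\alpha^i,\beta^j)\in\OO^\times$ if and only if $(i,j)\in\Omega$. Given
generators of $\OO^\times$, Proposition \ref{prop:torus} with $T=1$ yields the
relation lattice of $(\alpha,1)$, $(1,\beta)$ and these generators. Its projection
to the first two coordinates is $\Omega$. This proves the claim.

For a finite field $R$, looking for an element $(i,1)$ of $\Omega$ solves
\textsc{DiscLog}. For $R=\Z/c\Z$ and $b=1$ we obtain the order of $a$ modulo $c$,
and \textsc{Factor} has a probabilistic polynomial time reduction to finding such
orders (\cite{miller}; see \cite{shor}, Section 5). Finally, \textsc{Units} is a
special case of (b).
\end{proof}

\begin{corollary}\label{cor:quantum}
For a connected solvable group $G\subset\GL_m(\C)$ defined over $\Q$ and given by
its Lie algebra, and a lattice $L\subset\Q^m$ of rank $m$, generators of $G_L$ can
be computed as power products in quantum polynomial time, with bounded error.
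\end{corollary}

\begin{proof}
Shor's algorithms (\cite{shor}; see \cite{kitaev} for arbitrary finite abelian
groups) solve \textsc{Factor} and \textsc{DiscLog} in quantum polynomial time.
Biasse and Song (\cite{bs}, Theorem 1, with the empty set of primes), building on
\cite{ehks}, compute the unit group of a number field as power products, in
quantum time polynomial in the degree and the logarithm of the discriminant. To
make the error probability of this subroutine exponentially small, we repeat it,
discard the outputs that are not units, and take all the others as generators.
Whether a power product is a unit is decided from its valuations, using (A). Now
apply Theorem \ref{thm:solv}.
\end{proof}

\begin{remark}
As in the main algorithm of \cite{gp}, the input is a Lie algebra that is
assumed to belong to a group of the stated kind. Our bounds do not cover
computing it from defining equations of $G$. The algorithms have not been
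implemented, and we have not tried to optimize the degrees of the polynomial
bounds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bs} J.-F. Biasse and F. Song, \emph{An efficient quantum algorithm for
computing $S$-units and its applications}, arXiv:2510.02280; extended version of a
paper in Proc. SODA 2016.

\bibitem{borel} A. Borel, \emph{Linear algebraic groups}, second edition,
Springer, 1991.

\bibitem{bhc} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic
groups}, Ann. of Math. 75 (1962), 485--535.

\bibitem{bp} J. Buchmann and M. Pohst, \emph{Computing a lattice basis from a
system of generating vectors}, EUROCAL '87, Lecture Notes in Comput. Sci. 378,
Springer, 1989, 54--63.

\bibitem{dfg} A. S. Detinko, D. L. Flannery and W. A. de Graaf, \emph{Integrality
and arithmeticity of solvable linear groups}, J. Symbolic Comput. 68 (2015),
138--145.

\bibitem{eo} B. Eick and G. Ostheimer, \emph{On the orbit-stabilizer problem for
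integral matrix actions of polycyclic groups}, Math. Comp. 72 (2003), 1511--1529.

\bibitem{ehks} K. Eisentr\"ager, S. Hallgren, A. Kitaev and F. Song, \emph{A
quantum algorithm for computing the unit group of an arbitrary degree number
field}, Proc. STOC 2014, 293--302.

\bibitem{fgp} P. Faccin, W. A. de Graaf and W. Plesken, \emph{Computing generators
of the unit group of an integral abelian group ring}, J. Algebra 373 (2013),
441--452.

\bibitem{ge} G. Ge, \emph{Algorithms related to multiplicative representations of
algebraic numbers}, PhD thesis, University of California, Berkeley, 1993.

\bibitem{vangent} D. M. H. van Gent, \emph{Polynomial-time algorithms in algebraic
number theory}, arXiv:2502.19036.

\bibitem{gp} W. A. de Graaf and A. Pavan, \emph{Constructing arithmetic subgroups
of unipotent groups}, J. Algebra 322 (2009), 3950--3970. Numbering as in
arXiv:0806.4916.

\bibitem{gs} F. Grunewald and D. Segal, \emph{Some general algorithms. I:
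Arithmetic groups}, Ann. of Math. 112 (1980), 531--583.

\bibitem{hofmann} T. Hofmann, \emph{Determining unit groups and $\mathrm{K}_1$ of
finite rings}, arXiv:2506.00266.

\bibitem{kb} R. Kannan and A. Bachem, \emph{Polynomial algorithms for computing
the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. 8
(1979), 499--507.

\bibitem{kitaev} A. Yu. Kitaev, \emph{Quantum measurements and the Abelian
stabilizer problem}, arXiv:quant-ph/9511026.

\bibitem{kp} J. Kl\"uners and S. Pauli, \emph{Computing residue class rings and
Picard groups of orders}, J. Algebra 292 (2005), 47--64.

\bibitem{lll} A. K. Lenstra, H. W. Lenstra, Jr. and L. Lov\'asz, \emph{Factoring
polynomials with rational coefficients}, Math. Ann. 261 (1982), 515--534.

\bibitem{lenstra} H. W. Lenstra, Jr., \emph{Algorithms in algebraic number
theory}, Bull. Amer. Math. Soc. 26 (1992), 211--244.

\bibitem{ls} H. W. Lenstra, Jr. and A. Silverberg, \emph{Algorithms for
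commutative algebras over the rational numbers}, Found. Comput. Math. 18 (2018),
159--180.

\bibitem{luks} E. M. Luks, \emph{Computing in solvable matrix groups}, Proc. FOCS
1992, 111--120.

\bibitem{mmnv} J. Macdonald, A. Myasnikov, A. Nikolaev and S. Vassileva,
\emph{Logspace and compressed-word computations in nilpotent groups}, Trans. Amer.
Math. Soc. 375 (2022), 5425--5459.

\bibitem{miller} G. L. Miller, \emph{Riemann's hypothesis and tests for
primality}, J. Comput. System Sci. 13 (1976), 300--317.

\bibitem{schwingel} R. Schwingel, \emph{Two matrix group algorithms with
applications to computing the automorphism group of a finite $p$-group}, PhD
thesis, Queen Mary, University of London, 2000.

\bibitem{shor} P. W. Shor, \emph{Polynomial-time algorithms for prime
factorization and discrete logarithms on a quantum computer}, SIAM J. Comput. 26
(1997), 1484--1509.

\end{thebibliography}

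\end{document}
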